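# Sublattices of the strong Weihrauch degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dzhafarov proved that the strong Weihrauch degrees form a non-distributive lattice. We show that this lattice satisfies no non-trivial lattice identity. In fact, every countable lattice satisfying Whitman's condition embeds into it, inside a single Weihrauch degree. For continuous strong Weihrauch reducibility this is exact: a countable lattice embeds if and only if it satisfies Whitman's condition. Finally, we show that not every finite lattice embeds into the strong Weihrauch degrees: the partition lattice of a seven-element set does not.

## 1. Introduction

Let $\mathcal S$ be the lattice of strong Weihrauch degrees, and let $\mathcal S^c$ be its analogue for continuous reductions. All embeddings in this paper preserve both meets and joins.

**Previous results.** The ordinary Weihrauch degrees form a distributive lattice, by work of Brattka–Gherardi and Pauly (see [2]). Dzhafarov [3] proved that

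* $\mathcal S$ is a lattice;
* $\mathcal S$ is not distributive;
* every countable distributive lattice embeds into $\mathcal S$.

The last result uses the Medvedev lattice, building on work of Sorbi and of Higuchi–Pauly. To my knowledge these are still the best results on identities and sublattices of $\mathcal S$. Later structural work such as [6, 7, 8] concerns the ordinary, distributive lattice.

The results of [3] imply that the diamond $M_3$ or the pentagon $N_5$ embeds into $\mathcal S$, but do not say which. They leave open whether $\mathcal S$ is modular, and whether every finite lattice embeds.

**New results.** Whitman's condition is

$$a\wedge b\le c\vee d\ \Longrightarrow\ a\le c\vee d\ \text{ or }\ b\le c\vee d\ \text{ or }\ a\wedge b\le c\ \text{ or }\ a\wedge b\le d. \tag{W}$$

**Theorem 1.** Let $L$ be a countable lattice satisfying (W). There are problems $f_a$ for $a\in L$, all Weihrauch equivalent to the identity, such that $a\mapsto f_a$ induces an embedding of $L$ into both $\mathcal S$ and $\mathcal S^c$.

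The lattices $M_3$ and $N_5$ satisfy (W), and so does every free lattice (Whitman [10]). This gives the strongest possible equational form of Dzhafarov's non-distributivity theorem.

**Corollary.** The lattices $M_3$, $N_5$ and the free lattice on countably many generators embed into $\mathcal S$. A lattice identity holds in $\mathcal S$ if and only if it holds in every lattice. Moreover, $\mathcal S$ is not modular, not meet-semidistributive and not join-semidistributive. The same statements hold for $\mathcal S^c$.

**Theorem 2.** The lattice $\mathcal S^c$ satisfies (W). Hence a countable lattice embeds into $\mathcal S^c$ if and only if it satisfies (W).

Some finite distributive lattices fail (W), for example the Boolean lattice $2^4$. So $\mathcal S$ and $\mathcal S^c$ have different universal theories. Although $\mathcal S$ fails (W), it too omits a finite lattice.

**Theorem 3.** The lattice $\Pi_7$ of partitions of a seven-element set does not embed into $\mathcal S$. Neither does the subspace lattice of a seven-dimensional vector space over any field.

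An exact description of the finite sublattices of $\mathcal S$ remains open.

The proof of Theorem 1 reads meets and joins as moves of two players, an idea found in Blass [1] and Joyal [5]. Lemma 3.2 is in the spirit of the "softness" arguments of Hu and Joyal [4]. The proofs of Theorems 2 and 3 develop the device of delaying one coordinate of a join, which Dzhafarov used to prove non-distributivity. We work in ZFC.

## 2. Preliminaries

Write $\mathcal N=\omega^\omega$, and write $\sqsubseteq$ for the prefix relation. A *problem* $f$ consists of a set $\operatorname{dom}f\subseteq\mathcal N$ of instances and a nonempty set $f(p)\subseteq \mathcal N$ of solutions for each instance $p$. Every strong Weihrauch degree has such a representative [2].

A *functional* is a monotone map on finite strings, extended to $\mathcal N$ by taking unions. Its output may be finite. We have $f\le_{\rm sW}g$ if there are computable functionals $\Phi$ (forward) and $\Psi$ (backward) such that, for all $p\in\operatorname{dom}f$,

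$$\Phi(p)\in\operatorname{dom}g\qquad\text{and}\qquad \Psi(q)\in f(p)\ \text{ for all }q\in g(\Phi(p)).$$

We call $\Phi(p)$ the *query*. Allowing arbitrary functionals, or equivalently computation relative to an oracle, gives the continuous reducibility $\le^c_{\rm sW}$.

For a sequence $u$, obtain $u^-$ by deleting all zeros and subtracting $1$ from the remaining entries. A computation with finite or infinite output $q$ can be *padded* so that it always outputs some $u\in\mathcal N$ with $u^-=q$. We write $\operatorname{tail}u$ for $u$ without its first entry. Tuples are coded by interleaving.

In both $\mathcal S$ and $\mathcal S^c$ the lattice operations are as follows.

* The meet $f_0\sqcap f_1$ has instances $(p_0,p_1)$ with $p_i\in\operatorname{dom}f_i$. The solutions are the sequences $i^\frown q$ with $i<2$ and $q\in f_i(p_i)$.
* The join $\boxplus_k\, g_k$ of finitely many problems has instances $(j,x)$ with $x\in\operatorname{dom}g_j$. The solutions are the tuples $\bar w=(w_k)_k$ with $w_j^-\in g_j(x)$. The other coordinates are arbitrary. We call $j$ the *side* of the instance.

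This is Dzhafarov's join, in the presentation of [2]. It is clearly an upper bound. If $g_k$ reduces to $f$ via $(\Phi_k,\Psi_k)$ for each $k$, then the join reduces to $f$: send $(j,x)$ to $\Phi_j(x)$ and run all the $\Psi_k$ with padding. This argument also works if empty solution sets are allowed.

**Retiming.** A *finite tuple* is a tuple of strings of equal length. The *support* of a finite or infinite tuple is
$$\operatorname{supp}\bar u=\{k: u_k\text{ has a nonzero entry}\}.$$
For $q\in\mathcal N$, let $\iota_jq$ be the tuple with $(q(n)+1)_{n}$ in coordinate $j$ and $0^\omega$ elsewhere.

For a finite tuple $\pi$ and an infinite tuple $\bar w$, define $\pi*\bar w$ as follows. Its $k$-th coordinate is $\pi_k$, followed by $w_k$ with its first $|\pi_k^-|$ nonzero entries (as many as exist) replaced by zeros. This operation is total and computable. The result extends $\pi$ and has support contained in $\operatorname{supp}\pi\cup\operatorname{supp}\bar w$. We use the following fact throughout.

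> **(R)** If $\bar w$ solves $(j,x)$ and $\pi_j^-\sqsubseteq w_j^-$, then $\pi*\bar w$ solves $(j,x)$. In particular this holds if $j\notin\operatorname{supp}\pi$.

We say that $\pi$ is *consistent* with $\bar w$ if $\pi_k^-\sqsubseteq w_k^-$ for all $k$. This condition is computably enumerable, uniformly in $\bar w$.

## 3. Proof of Theorem 1

Enumerate $L$, and code its $n$-th element by $n$ together with the order diagram of the elements numbered $0,\dots,n$. Then a single algorithm decides $a\le b$ from the codes of $a,b\in L$. The set of codes need not be computable.

### 3.1. Questions and answers

A *meet rule* is a triple $\mu=(\mu_0,\mu_1,|\mu|)$ of elements of $L$ with $|\mu|=\mu_0\wedge\mu_1$. A *join rule* is a triple $\rho=(\rho_0,\rho_1,|\rho|)$ with $|\rho|=\rho_0\vee\rho_1$. Each rule carries a flag recording its kind.

We define two kinds of finite *histories*, each with a value in $L$.

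* For $a\in L$, the sequence $(a)$ is a history of either kind, with value $a$.
* If $k$ is a join history, $|k|\le|\rho|$ and $j<2$, then $k^\frown(\rho,j)$ is a join history with value $\rho_j$.
* If $\ell$ is a meet history, $|\mu|\le|\ell|$ and $i<2$, then $\ell^\frown(\mu,i)$ is a meet history with value $\mu_i$.

We view an element $\delta\in2^\omega$ as a function on codes of pairs (history, rule). It *follows* a join history $k$ if $\delta(k',\rho)=j$ whenever $k'^\frown(\rho,j)\sqsubseteq k$. Following a meet history is defined in the same way.

*Questions* are finite terms, defined inductively.

* An *atomic question* is a triple $(k,\delta,r)$, where $k$ is a join history, $\delta\in2^\omega$, and $r\in\mathcal N$ is a *label*. Its value is $|k|$.
* If $x_0,x_1$ are questions with $|x_i|\le\mu_i$, then $\mu(x_0,x_1)$ is a question with value $|\mu|$.

We code a question by an element of $\mathcal N$. The first entry gives its *shape*, meaning the tree, the rules, and the histories at the leaves. The remaining entries interleave the reals at the leaves.

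*Answers* are of two kinds.

* An *atomic answer* is a triple $(\ell,\tau,s)$, where $\ell$ is a meet history, $\tau\in2^\omega$, and the *label* $s=(s_n)_n$ is a sequence in $\mathcal N$. Its value is $|\ell|$.
* For a join rule $\rho$ and arbitrary $u_0,u_1\in\mathcal N$, the expression $\rho(u_0,u_1)$ is an answer with value $|\rho|$.

Answers are also coded in $\mathcal N$, with the kind and $\ell$ or $\rho$ in the first entry. The *child* $y_j$ of $y=\rho(u_0,u_1)$ is $u_j^-$, provided this is an answer of value at least $\rho_j$. Otherwise $y_j$ is undefined.

A *position* is a pair $(x,y)$ consisting of a question and an answer with $|x|\le|y|$. It determines a *run* by the following moves.

1. If $x=\mu(x_0,x_1)$ and $y=(\ell,\tau,s)$, put $i=\tau(\ell,\mu)$ and move to $\big(x_i,(\ell^\frown(\mu,i),\tau,s)\big)$.
2. If $x=(k,\delta,r)$ and $y=\rho(u_0,u_1)$, put $j=\delta(k,\rho)$ and move to $\big((k^\frown(\rho,j),\delta,r),y_j\big)$.
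3. If $x=\mu(x_0,x_1)$ and $y=\rho(u_0,u_1)$, take the first true statement among
$$\mu_0\le|\rho|,\qquad\mu_1\le|\rho|,\qquad|\mu|\le\rho_0,\qquad|\mu|\le\rho_1.$$
One is true by (W). Move, respectively, to $(x_0,y)$, $(x_1,y)$, $(x,y_0)$ or $(x,y_1)$.

Each move leads to a position, unless it calls for an undefined child, in which case the run fails. If the run reaches a pair of atoms, that pair is $\operatorname{end}(x,y)$. In all other cases, including when $(x,y)$ is not a position, $\operatorname{end}(x,y)$ is undefined. A run from a position with an atomic answer always reaches a pair of atoms.

Call a pair of atoms $((k,\delta,r),(\ell,\tau,s))$ *trivial* if $r=s_n$ for some $n$. Let $B$ be any set of pairs of atoms that contains all trivial pairs. Define

$$\operatorname{dom}f_a=\{\text{questions }x:|x|\le a\},\qquad f_a(x)=\{\text{answers }y: a\le|y|,\ \operatorname{end}(x,y)\in B\}.$$

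From $x\in\operatorname{dom}f_a$ we can compute the solution $((a),0^\omega,s)$, where $s$ lists the labels occurring in $x$. So $f_a$ is a computable problem. It also has a computable instance, and is therefore Weihrauch equivalent to the identity.

**Lemma 3.1.** For all $a,b\in L$ we have $f_{a\wedge b}\equiv_{\rm sW}f_a\sqcap f_b$ and $f_{a\vee b}\equiv_{\rm sW}f_a\boxplus f_b$.

*Proof.* If $a\le b$, the identity functionals reduce $f_a$ to $f_b$. So only two reductions remain.

To reduce $f_a\sqcap f_b$ to $f_{a\wedge b}$, let $\mu=(a,b,a\wedge b)$ and send $(x_0,x_1)$ to $x=\mu(x_0,x_1)$. Given a solution $y$, follow the run of $(x,y)$ until the question first changes. This happens because the run ends, and it gives a position $(x_i,y')$. Both $i$ and $y'$ are computable from $\mu$ and $y$ alone. Also $|y'|\ge\mu_i$ and $\operatorname{end}(x_i,y')=\operatorname{end}(x,y)\in B$. Output $i^\frown y'$.

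To reduce $f_{a\vee b}$ to $f_a\boxplus f_b$, let $\rho=(a,b,a\vee b)$. The backward functional is $(u_0,u_1)\mapsto y=\rho(u_0,u_1)$. Given $x$, follow the run of $(x,y)$ until it first calls for a child of $y$. This happens because $x$ is finite. Say the move is to $(x',y_j)$. Both $j$ and $x'$ are computable from $\rho$ and $x$ alone, and $|x'|\le\rho_j$. Query $(j,x')$. If $u_j^-\in f_{\rho_j}(x')$, then $y_j$ is defined and $\operatorname{end}(x,y)=\operatorname{end}(x',y_j)\in B$. ∎

### 3.2. Separating the degrees

Let $T\subseteq2^\omega$ be the countable set of eventually zero sequences. Note that $\operatorname{dom}f_a$ does not depend on $B$.

**Lemma 3.2.** Let $a\not\le e$, and let $\Phi,\Psi$ be any functionals with $\Phi[\operatorname{dom}f_a]\subseteq\operatorname{dom}f_e$. Fix labels $r,s$, and put $x_\delta=((a),\delta,r)$ and $y_\tau=((e),\tau,s)$. Set

$$E_1(\delta,\tau)=\operatorname{end}(\Phi(x_\delta),y_\tau),\qquad E_2(\delta,\tau)=\operatorname{end}(x_\delta,\Psi(y_\tau)).$$

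Then $E_1$ is always defined. For some $(\delta,\tau)\in2^\omega\times T$, the pair $E_2(\delta,\tau)$ is undefined or different from $E_1(\delta,\tau)$.

*Proof.* The pair $E_1$ is defined because $y_\tau$ is atomic. Suppose that $E_1=E_2$ on $2^\omega\times T$. In this proof $\tau$ ranges over $T$.

Let the *outcome* $o(\delta,\tau)=(k,\ell)$ be the pair of histories in the common end position. From $E_2$ we see that $k$ starts with $a$ and that $\delta$ follows $k$. From $E_1$ we see that $\ell$ starts with $e$ and that $\tau$ follows $\ell$. Also $|k|\le|\ell|$.

There are only finitely many outcomes. Indeed, by compactness of $2^\omega$ the questions $\Phi(x_\delta)$ have finitely many shapes, and a shape together with one of its leaves determines both histories in $E_1$.

We claim:

> (†) If $(k,\ell)$ is an outcome, $\delta'$ follows $k$, and $\tau'$ follows $\ell$, then $o(\delta',\tau')=(k,\ell)$.

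Write $(k,\ell)=o(\delta,\tau)$. The runs defining $E_2(\delta,\tau)$ and $E_2(\delta',\tau)$ make the same choices, so $o(\delta',\tau)=(k,\ell)$. Then the runs defining $E_1(\delta',\tau)$ and $E_1(\delta',\tau')$ make the same choices. This proves (†).

Call a pair $(k_0,\ell_0)$ of a join history and a meet history *good* if

* $|k_0|\not\le|\ell_0|$, and
* $o(\delta,\tau)$ extends $(k_0,\ell_0)$ coordinatewise whenever $\delta$ follows $k_0$ and $\tau$ follows $\ell_0$.

The pair $((a),(e))$ is good. Every history is followed by some element of $T$, so every good pair is extended by an outcome. Thus there are finitely many good pairs. Choose a maximal one, $(k_0,\ell_0)$.

For each outcome $o=(k,\ell)$ extending $(k_0,\ell_0)$, let $N(o)$ consist of the first rule of $k$ after $k_0$, if there is one, and the first rule of $\ell$ after $\ell_0$, if there is one. This set is nonempty, because $|k_0|\not\le|\ell_0|$.

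Any two of these sets intersect. Suppose instead that $N(k,\ell)\cap N(k',\ell')=\emptyset$. Beyond $k_0$, the histories $k$ and $k'$ constrain $\delta$ on disjoint sets of arguments, so some $\delta$ follows both. Likewise some $\tau\in T$ follows both $\ell$ and $\ell'$. By (†) the two outcomes coincide, contradicting nonemptiness.

Hence some rule lies in all the sets $N(o)$. This is clear if one of them is a singleton. Otherwise they are pairwise intersecting edges of a bipartite graph, and such edges have a common vertex.

Suppose the common rule is a join rule $\rho$. Since $|k_0|\le\rho_0\vee\rho_1$ and $|k_0|\not\le|\ell_0|$, there is $j$ with $\rho_j\not\le|\ell_0|$. Let $\delta$ follow $k_0{}^\frown(\rho,j)$ and let $\tau$ follow $\ell_0$. Their outcome extends $(k_0,\ell_0)$, so its next join rule is $\rho$, and the choice there is $\delta(k_0,\rho)=j$. So $(k_0{}^\frown(\rho,j),\ell_0)$ is good, contradicting maximality.

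If the common rule is a meet rule $\mu$, then $\mu_0\wedge\mu_1\le|\ell_0|$ gives an $i$ with $|k_0|\not\le\mu_i$. In the same way $(k_0,\ell_0{}^\frown(\mu,i))$ is good, again a contradiction. ∎

We now choose $B$. List all quadruples $(a,e,\Phi,\Psi)$ as in Lemma 3.2 in order type at most $2^{\aleph_0}$. At each stage we *decide* at most two pairs of atoms, declaring them in or out. So fewer than $2^{\aleph_0}$ pairs have been decided before any stage. At the stage for $(a,e,\Phi,\Psi)$, proceed as follows.

1. Choose an answer label $s$ that occurs in no decided pair. This determines the answers $y_\tau$.
2. Let $Z$ be the set of atomic answers obtained from some $\Psi(y_\tau)$, with $\tau\in T$, by passing to a child zero or more times. This set is countable.
3. Choose a question label $r$ that occurs in no decided pair and is not a term of the label of any member of $Z$.
4. Take $(\delta,\tau)$ from Lemma 3.2. Declare $E_1(\delta,\tau)$ in. Declare $E_2(\delta,\tau)$ out, if it is defined.

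The pair $E_1$ has answer label $s$ and the pair $E_2$ has question label $r$, so neither was decided earlier. They are distinct. The pair $E_2$ is not trivial, because its answer lies in $Z$.

Let $B$ consist of the trivial pairs and the pairs declared in. It contains no pair declared out. For each quadruple, the chosen $\delta,\tau$ satisfy

$$y_\tau\in f_e(\Phi(x_\delta))\qquad\text{and}\qquad\Psi(y_\tau)\notin f_a(x_\delta).$$

Thus $f_a\not\le^c_{\rm sW}f_e$ whenever $a\not\le e$. Together with Lemma 3.1, this proves Theorem 1. ∎

## 4. Proof of Theorem 2

In this section $\le$ means $\le^c_{\rm sW}$. Suppose $f_0\sqcap f_1\le g_0\boxplus g_1$ via $(\Phi,\Psi)$. Let $S(p_0,p_1)$ be the side of $\Phi(p_0,p_1)$. If $S$ omits the value $1-j$, then $f_0\sqcap f_1\le g_j$, with backward functional $q\mapsto\Psi(\iota_jq)$. So assume that $S$ takes both values.

Let $T_j$ be the set of $i<2$ such that $\Psi(\pi)$ begins with $i$ for some finite tuple $\pi$ with $\operatorname{supp}\pi\subseteq\{j\}$. Each $T_j$ is nonempty: take a solution of the form $\iota_jq$ to a query with side $j$, and restrict it.

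**Case 1: $T_0=T_1=\{i\}$.** We show that $f_i\le g_0\boxplus g_1$. Pair the given instance of $f_i$ with a fixed instance of $f_{1-i}$, and apply $\Phi$. Given a solution $\bar w$, search for a finite tuple $\pi$ consistent with $\bar w$ such that $\Psi(\pi)$ begins with $i$. If the query has side $j$, a long enough restriction of $\iota_j(w_j^-)$ qualifies, so the search succeeds. By (R), $\operatorname{tail}\Psi(\pi*\bar w)$ solves the given instance.

**Case 2: otherwise.** Then some member of $T_0$ differs from some member of $T_1$. Interchanging $f_0$ and $f_1$ if necessary, assume that $0\in T_1$ and $1\in T_0$. So for each $j<2$ there is a finite tuple $\pi^j$ with $j\notin\operatorname{supp}\pi^j$ such that $\Psi(\pi^j)$ begins with $j$. By (R),

$$\Phi(p_0,p_1)=(j,x),\ \ q\in g_j(x)\quad\Longrightarrow\quad\operatorname{tail}\Psi(\pi^j*\iota_jq)\in f_j(p_j).\tag{1}$$

If some $p_0\in\operatorname{dom}f_0$ satisfies $S(p_0,p_1)=1$ for all $p_1\in\operatorname{dom}f_1$, then fixing this $p_0$ in (1) gives $f_1\le g_1$.

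Otherwise, for each $p_0$ the set $\{p_1:S(p_0,p_1)=0\}$ is nonempty and relatively open in $\operatorname{dom}f_1$. Fix a dense sequence $(c_n)$ in $\operatorname{dom}f_1$. With this sequence and $\Phi$ as an oracle, we can find from $p_0$ an $n$ with $S(p_0,c_n)=0$. Then (1) gives $f_0\le g_0$.

In Case 2 we therefore have $f_0\sqcap f_1\le g_j$ for some $j$. This proves (W). Since (W) passes to sublattices, the second assertion follows from Theorem 1. ∎

## 5. Proof of Theorem 3

In this section $\le$ between problems means $\le_{\rm sW}$. A lattice is *simple* if every homomorphism defined on it is injective or constant. We prove the following criterion.

**Theorem 5.1.** Let $L$ be a simple lattice with elements $h,t,m,m_0,m_1,b_0,b_1,d_1,d_2,d_3$ such that:

* **(C1)** the ideal ${\downarrow}h$ is simple, contains $m_0,m_1$, and contains neither $b_0$ nor $b_1$;
* **(C2)** $t=b_0\wedge b_1=d_1\vee d_2\vee d_3$, and $t$ is not the join of two of the $d_j$;
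* **(C3)** $t<m\le m_0\vee m_1$, and $m\wedge m_i=t$ and $m_i\le b_i$ for $i<2$.

Then $L$ does not embed into $\mathcal S$.

This implies Theorem 3. Partition lattices are simple (Ore [9]), and so, classically, are the subspace lattices of finite-dimensional vector spaces.

For partitions of $\{0,\dots,6\}$, list only the blocks with more than one element, and take

$$d_j=[0j],\qquad t=[0123],\qquad h=[012345],\qquad m=[0123\,|\,45],$$
$$m_0=[01234],\qquad m_1=[01235],\qquad b_0=[01234\,|\,56],\qquad b_1=[01235\,|\,46].$$

Here ${\downarrow}h\cong\Pi_6$. For a vector space with basis $e_1,\dots,e_7$, take $d_j=\langle e_j\rangle$, $t=\langle e_1,e_2,e_3\rangle$, and

$$m_i=t+\langle e_{4+i}\rangle,\qquad m=t+\langle e_4+e_5\rangle,\qquad h=m_0+m_1,\qquad b_i=m_i+\langle e_{6+i}\rangle.$$

Conditions (C1)–(C3) are immediate in both cases.

To prove Theorem 5.1, suppose that $L$ embeds. Denote an element of $L$ and a fixed problem representing its image by the same letter. Call a problem *admissible* if it is strongly Weihrauch equivalent to one of these representatives. We will restrict the problems below $h$ to certain subdomains in a way that preserves the embedding of ${\downarrow}h$, and then show that the restriction of $m$ reduces to that of $t$.

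First consider domains. Sending a problem to the Medvedev degree of its domain is a homomorphism from $\mathcal S$ to the dual of the Medvedev lattice. Indeed, the domain of a meet is a product and the domain of a join is a disjoint union. The Medvedev lattice is distributive, while a simple lattice with more than two elements is not. So this homomorphism is constant on $L$, which means:

> **(D)** For admissible $f,g$, some computable functional maps $\operatorname{dom}f$ into $\operatorname{dom}g$.

### 5.1. A preorder on points

For a string $\sigma$, let $f|\sigma$ have the same instances as $f$, but only those solutions that extend $\sigma$. These auxiliary problems may have empty solution sets.

A *point* is a pair $(f,q)$ with $f$ admissible and $q\in\mathcal N$. Write $(g,q)\to(f,r)$ if

$$\text{for every finite }\sigma\sqsubseteq r\text{ there is a finite }\sigma'\sqsubseteq q\text{ with }\ f|\sigma\ \le\ (g|\sigma')\boxplus h.$$

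This relation is reflexive, and it is transitive because $\boxplus$ is a supremum. Write $\leftrightarrow$ when it holds in both directions.

**Lemma 5.2.** For admissible problems the following hold.

* (a) If $f\le g$ with backward functional $\Theta$, and $\Theta(q)$ is infinite, then $(g,q)\to(f,\Theta(q))$.
* (b) $(f_0\sqcap f_1,\,i^\frown q)\leftrightarrow(f_i,q)$.
* (c) If $G=\boxplus_k\,g_k$ and all $g_k\le h$, then $(G,\iota_jq)\leftrightarrow(g_j,q)$.

*Proof.* For (a), if $\Theta(\sigma')\sqsupseteq\sigma$, then the given reduction also reduces $f|\sigma$ to $g|\sigma'$.

In (b), the direction $\leftarrow$ follows from (a). For $\to$, we have $f_i|\sigma\le(f_0\sqcap f_1)|(i^\frown\sigma)$, using (D) to supply the other instance.

In (c), the direction $\to$ follows from (a). For $\leftarrow$, let $\pi$ be the restriction of $\iota_jq$ to length $n$ in each coordinate. By (R), the map $\bar w\mapsto\pi*\bar w$ reduces $G|\pi$ to the join of $g_j|(q{\restriction}n)$ and the $g_k$ with $k\ne j$. That join reduces to $(g_j|(q{\restriction}n))\boxplus h$. ∎

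Put $M=b_0\sqcap b_1$ and $J=d_1\boxplus d_2\boxplus d_3$. **For the rest of the proof, fix a reduction $(\Phi,\Psi)$ of $M$ to $J$.**

A triple $\bar u\in\mathcal N^3$ is an *event* if $\Psi(\bar u)=i^\frown q$ with $i<2$ and $q\in\mathcal N$. Its *tag* is $i$, and we put $\operatorname{out}(\bar u)=(b_i,q)$. By Lemma 5.2, if $\iota_jr$ is an event then

$$(d_j,r)\to(J,\iota_jr)\to(M,\Psi(\iota_jr))\to\operatorname{out}(\iota_jr).\tag{2}$$

**Lemma 5.3.** Suppose that $\bar u$ and $\iota_jr$ are events, that $j\notin\operatorname{supp}\bar u$, and that $\operatorname{out}(\bar u)\to(d_j,r)$. Then the two events have the same tag.

*Proof.* Suppose not. By symmetry, assume that $\Psi(\bar u)=1^\frown q$ and that $\iota_jr$ has tag $0$. Choose, in this order:

* a finite restriction $\pi$ of $\iota_jr$ such that $\Psi(\pi)$ begins with $0$;
* a string $\sigma\sqsubseteq q$ and a reduction $(\Phi',\Psi')$ of $d_j|\pi_j^-$ to $(b_1|\sigma)\boxplus h$;
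* a finite restriction $\theta$ of $\bar u$ with $\Psi(\theta)\sqsupseteq1^\frown\sigma$.

We reduce $b_0$ to $d_1\boxplus d_2\boxplus d_3\boxplus h$. This join is equivalent to $h$, so the reduction contradicts (C1).

*Forward functional.* Given $p\in\operatorname{dom}b_0$, compute some $p'\in\operatorname{dom}b_1$ by (D).

* If $\Phi(p,p')$ has side different from $j$, query it.
* Otherwise write $\Phi(p,p')=(j,x)$. If $\Phi'(x)$ selects an instance of $h$, query that instance on side $4$.
* Otherwise $\Phi'(x)$ selects an instance $p''$ of $b_1$. Query $\Phi(p,p'')$.

*Backward functional.* Given $(\bar w,w_4)$, let $y$ be the padded output of $\operatorname{tail}\Psi(\theta*\bar w)$. Let $z$ be the padded output of $\Psi'(y,w_4)$. Obtain $\bar w'$ from $\bar w$ by replacing $w_j$ with $z$. Output $\operatorname{tail}\Psi(\pi*\bar w')$.

*Correctness.* Since $\Psi(\pi)$ begins with $0$, it suffices to show that $\pi*\bar w'$ solves $\Phi(p,p')$ or $\Phi(p,p'')$. If the query has side in $\{1,2,3\}\setminus\{j\}$, this follows at once from (R).

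In the remaining cases $\Phi(p,p')=(j,x)$, and we claim that $(y,w_4)$ solves $\Phi'(x)$. This is clear if the query has side $4$. Otherwise the query is $\Phi(p,p'')$ and has side $j$. Since $j\notin\operatorname{supp}\theta$, the tuple $\theta*\bar w$ solves it. So $y^-$ lies in $b_1(p'')$ and extends $\sigma$, which proves the claim.

It follows that $z^-$ lies in $d_j(x)$ and extends $\pi_j^-$. By (R), $\pi*\bar w'$ solves $(j,x)=\Phi(p,p')$. ∎

### 5.2. Restricting the embedding

Call a set $P$ of points *closed* if $(g,q)\to(f,r)\in P$ implies $(g,q)\in P$. An instance $p$ of an admissible problem $f$ is a *$P$-instance* if $(f,q)\in P$ for all $q\in f(p)$. Let $f^P$ be the restriction of $f$ to its $P$-instances.

For closed $P$, Lemma 5.2 has three consequences.

* By (a), the forward functional of a reduction between admissible problems sends $P$-instances to $P$-instances.
* By (b), $(p_0,p_1)$ is a $P$-instance of a meet exactly when both $p_i$ are $P$-instances.
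* For a join of problems below $h$, the pair $(j,x)$ is a $P$-instance exactly when $x$ is. Use (c) for "only if" and (a) for "if".

Therefore $a\mapsto a^P$ induces a lattice homomorphism ${\downarrow}h\to\mathcal S$. By (C1), it is injective or constant.

Let $P_0$ be the set of all points. For $n=1,2,3$, put $(g,q)\in P_n$ if there are $r_1,\dots,r_n\in\mathcal N$ such that

* $\iota_1r_1,\dots,\iota_nr_n$ are events with a common tag, and
* $(g,q)\to(d_j,r_j)$ for all $j\le n$.

These sets are closed and decreasing.

**Lemma 5.4.** For $n\le3$, the homomorphism $a\mapsto a^{P_n}$ is injective on ${\downarrow}h$.

*Proof.* This holds for $n=0$. Let $n\ge1$, put $P=P_{n-1}$ and $Q=P_n$, and assume the claim for $P$.

Suppose that $\Phi$ sends a $P$-instance of $M$ to $(j,x)$. Then $x$ is a $P$-instance of $d_j$. We show that if $j=n$, it is a $Q$-instance.

Let $r\in d_n(x)$. Then $\iota_nr$ is an event and $\operatorname{out}(\iota_nr)\in P$. If $n=1$, then $r$ itself witnesses $(d_1,r)\in Q$. If $n>1$, let $r_1,\dots,r_{n-1}$ witness $\operatorname{out}(\iota_nr)\in P$. By Lemma 5.3, $\iota_nr$ has the same tag as $\iota_1r_1$. By (2), the sequences $r_1,\dots,r_{n-1},r$ then witness $(d_n,r)\in Q$.

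Thus $(\Phi,\Psi)$ gives

$$t^P\equiv_{\rm sW} M^P\ \le\ d_n^Q\boxplus d_k^P\boxplus d_{k'}^P,\qquad\text{where }\{n,k,k'\}=\{1,2,3\}.$$

If the homomorphism for $Q$ were constant, then $d_n^Q\equiv_{\rm sW}d_k^Q\le d_k^P$. This would give $t^P\le(d_k\vee d_{k'})^P$, contradicting (C2) and the induction hypothesis. ∎

From now on let $P=P_3$. Lemma 5.3 gives:

> (∗) If $\bar u,\bar v$ are events with supports of size at most $2$, and $\operatorname{out}(\bar u)\to\operatorname{out}(\bar v)\in P$, then they have the same tag.

Indeed, each support omits some $j$. So each tag equals the common tag of the events witnessing $\operatorname{out}(\bar v)\in P$.

### 5.3. The contradiction

**Lemma 5.5.** $m^P\le J^P$.

*Proof.* For $i<2$, let $D_i=d_1\boxplus d_2\boxplus d_3\boxplus m_{1-i}$, which is equivalent to $m_{1-i}$. By (C2) and (C3) we may fix reductions

$$\alpha_i:\ m\le b_i\boxplus m_{1-i},\qquad\qquad\beta_i:\ m\sqcap D_i\le b_i,$$

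with backward functionals $A_i$ and $B_i$. We obtain $\alpha_i$ by composing a reduction $m\le m_i\boxplus m_{1-i}$ with a reduction $m_i\le b_i$. Hence $\alpha_i$ sends each $P$-instance to a $P$-instance of one of its two summands.

*Forward functional.* Let $p$ be a $P$-instance of $m$. First compute $P$-instances $c_0$ of $b_0$ and $c_1$ of $b_1$. To do so, use $m\le m_0\boxplus m_1$ to get a $P$-instance of some $m_k$, pair it with $p$, and apply reductions $m\sqcap m_k\le b_0$ and $m\sqcap m_k\le b_1$.

For each $i<2$, let $a_i$ be the instance that $\alpha_i$ selects on input $p$. Define an instance $z_i$ of $D_i$ as follows.

* If $\alpha_i$ selects the summand $m_{1-i}$, put $z_i=(4,a_i)$.
* If $\alpha_i$ selects $b_i$, let $\hat a_i$ be the $P$-instance of $M$ with $a_i$ in coordinate $i$ and $c_{1-i}$ in the other coordinate. Put $z_i=\Phi(\hat a_i)$.

In both cases $z_i$ is a $P$-instance of $D_i$. So $\beta_i$ sends $(p,z_i)$ to a $P$-instance $p_i$ of $b_i$. Query $(j,x)=\Phi(p_0,p_1)$, which is a $P$-instance of $J$.

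*Backward functional.* Put $G_i(\bar u)=B_i(\operatorname{tail}\Psi(\bar u))$. Given a solution $\bar w$, search for $i,\varepsilon<2$ and a finite tuple $\pi$ such that

* $\pi$ is consistent with $\bar w$ and $|\operatorname{supp}\pi|\le1$;
* $\Psi(\pi)$ begins with $i$, and $G_i(\pi)$ begins with $\varepsilon$.

The search succeeds, since a long enough restriction of $\iota_j(w_j^-)$ qualifies.

Write $Y(\bar u)=\operatorname{tail}G_i(\bar u)$. For every solution $\bar u$ of $(j,x)$ that extends $\pi$, the sequence $\varepsilon^\frown Y(\bar u)$ solves the instance $(p,z_i)$ of $m\sqcap D_i$. If $\varepsilon=0$, output $Y(\pi*\bar w)$, which lies in $m(p)$.

Suppose that $\varepsilon=1$. For $\bar u$ as above, $Y(\bar u)$ is a quadruple solving $z_i$. Write it as $(\bar Y(\bar u),Y_4(\bar u))$. Let $y$ be the padded output of the following procedure, which need not terminate.

> Search for finite tuples $\pi'$ and $\theta$ such that $\pi'$ extends $\pi$ and is consistent with $\bar w$, the tuple $\theta$ is consistent with $\bar Y(\pi'*\bar w)$, and $\Psi(\theta)$ begins with $i$. Then output $\operatorname{tail}\Psi\big(\theta*\bar Y(\pi'*\bar w)\big)$.

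The backward functional outputs $A_i\big(y,Y_4(\pi*\bar w)\big)$.

*Correctness when $\varepsilon=1$.* If $z_i=(4,a_i)$, then $Y_4(\pi*\bar w)^-\in m_{1-i}(a_i)$. The output then lies in $m(p)$, whatever $y$ is.

Otherwise $z_i=\Phi(\hat a_i)=(j',x')$ with $j'\le3$. If the inner search succeeds, two applications of (R) show that $\theta*\bar Y(\pi'*\bar w)$ solves $\Phi(\hat a_i)$. Its tag is $i$, so $y^-\in b_i(a_i)$, and again the output lies in $m(p)$. It remains to show that the inner search succeeds in this case.

Let $\bar u=\pi*\iota_j(w_j^-)$. This tuple solves $(j,x)$, so it is an event. Its tag is $i$ and its support has size at most $2$. Put
$$r=Y_{j'}(\bar u)^-\in d_{j'}(x'),\qquad \bar v=\iota_{j'}r.$$
Then $\bar v$ solves $\Phi(\hat a_i)$, so it is an event. Since $\hat a_i$ is a $P$-instance, $\operatorname{out}(\bar v)\in P$. By Lemma 5.2 and (2),

$$\operatorname{out}(\bar u)\to\big(m\sqcap D_i,\,G_i(\bar u)\big)\to\big(D_i,Y(\bar u)\big)\to(d_{j'},r)\to\operatorname{out}(\bar v).$$

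By (∗), the event $\bar v$ has tag $i$.

Let $\theta$ be a finite restriction of $\bar v$ such that $\Psi(\theta)$ begins with $i$. It is consistent with $\bar Y(\bar u)$. By continuity, it is consistent with $\bar Y(\pi'*\bar w)$ for every long enough restriction $\pi'$ of $\bar u$. Such a $\pi'$ extends $\pi$. It is consistent with $\bar w$, because $u_j^-=w_j^-$ and $u_k^-=\pi_k^-$ for $k\ne j$. So the inner search succeeds. ∎

Since $J^P\equiv_{\rm sW}t^P$ and $t<m\le h$ in $L$, Lemma 5.5 contradicts Lemma 5.4. This proves Theorem 5.1, and with it Theorem 3. ∎
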